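\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Sharp uniform Strichartz estimates on the lattice for all masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Strichartz estimates for the flow $e^{-it\sqrt{m^2-\Delta_h}}$ on $h\Z^d$ in every dimension, with constants independent of both the mesh size $h$ and the mass $m$. We also determine, up to a constant factor, the Strichartz norm of each dyadic piece of the flow. The uniform estimates of Hong and Yang for the discrete Schr\"odinger equation are the limiting case $m=\infty$. For $m=1$ we find all triples $(q,r,s)$ for which an $H^s\to L^qL^r$ estimate holds uniformly in $h$, which answers a question of Hong and Yang. In four dimensions the critical line of exponents is attained, although the dispersive estimate there has a logarithmic loss.
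\end{abstract}

\section{Introduction}

This paper concerns the discrete Klein-Gordon equation
\begin{equation}\label{KG}
\partial_t^2u-\Delta_hu+m^2u=0,\qquad m\ge0,
\end{equation}
and its non-relativistic limit, the discrete Schr\"odinger equation $i\partial_tu+\Delta_hu=0$. Both are posed on $\Z_h^d=h\Z^d$, and
$$\Delta_hu(x)=h^{-2}\sum_{j=1}^d\big(u(x+he_j)+u(x-he_j)-2u(x)\big).$$
Solutions of \eqref{KG} are built from the unitary group
$$U(t)=U_{m,h}(t):=e^{-it\sqrt{m^2-\Delta_h}}.$$
The Schr\"odinger flow belongs to the same family, because
$$H_{m,h}:=2m\big(\sqrt{m^2-\Delta_h}-m\big)\longrightarrow H_{\infty,h}:=-\Delta_h\quad\text{as }m\to\infty.$$
In order to pass to the continuum limit $h\to0$, or to the limit $m\to\infty$, one needs space-time estimates whose dependence on these parameters is known.

We use the norms $\|f\|_{L_h^p}=h^{d/p}\|f\|_{\ell^p}$ and $\|f\|_{H_h^s}=\|\la\nabla_h\ra^sf\|_{L_h^2}$, where $|\nabla_h|=\sqrt{-\Delta_h}$ and $\la\cdot\ra=(1+|\cdot|^2)^{1/2}$. Time norms are taken over $\R$. Throughout, $2\le q,r\le\infty$ and
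$$\kappa=\frac12-\frac1r.$$
For fixed $h$, the Strichartz estimates for $e^{it\Delta_h}$ are due to Stefanov and Kevrekidis \cite{SK}. Their uniform version is the following.

\begin{thm}[Hong-Yang {\cite[Theorem 1.3]{HY}}]\label{thm:HY}
Suppose that $(q,r)$ satisfies $\frac1q=\frac d3\kappa$ and $(q,r,d)\ne(2,\infty,3)$, and that $(\tilde q,\tilde r)$ does too. Then, uniformly in $h\in(0,1]$,
\begin{align*}
\|e^{it\Delta_h}u_0\|_{L_t^qL_h^r}&\ls\||\nabla_h|^{\frac1q}u_0\|_{L_h^2},\\
\Big\|\int_0^te^{i(t-t')\Delta_h}F(t')dt'\Big\|_{L_t^qL_h^r}&\ls\||\nabla_h|^{\frac1q+\frac1{\tilde q}}F\|_{L_t^{\tilde q'}L_h^{\tilde r'}}.
\end{align*}
\end{thm}

For finite mass the variables no longer separate. Hong and Yang treated $d=m=1$ and left higher dimensions as an open question. Chauleur \cite{Cha} returned to the problem and proposed a conjectural estimate for $d=2$.

Much more is known when $h$ and $m$ are fixed. The $\ell^1\to\ell^\infty$ decay rate for \eqref{KG} with $m>0$ is $|t|^{-\sigma_d}$, where
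$$\sigma_1=\frac13,\qquad\sigma_2=\frac34,\qquad\sigma_d=\frac{2d+1}6\quad(d\ge3),$$
with an extra factor $\log|t|$ when $d=4$. This was shown in \cite{SK} for $d=1$, by Borovyk and Goldberg \cite{BG} for $d=2$, and by Cuenin and Ikromov \cite{CI} for $d=3,4$. For the wave equation see Schultz \cite{Sch} and Bi, Cheng and Hua \cite{BCH}. You and Zhan \cite{YZ} recently settled all $d\ge5$ for the wave equation, and they point out that their proof also covers positive mass. These results do not track the dependence on the mass. Since $h\Z^d$ with mass $m$ rescales to $\Z^d$ with mass $mh$, they do not give estimates uniform in $h$.

We call $(q,r)$ \emph{admissible} if
\begin{equation}\label{adm}
\frac1q\le\sigma_d\Big(\frac12-\frac1r\Big).
\end{equation}
An admissible pair is \emph{exceptional} if $r=\infty$ and either $q\in\{2,\infty\}$ or $(d,q)=(2,4)$. The numbers
$$a=\Big(\frac1q-\frac{d-1}2\kappa\Big)_+,\qquad b=\Big(\frac1q-\frac d3\kappa\Big)_+$$
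measure how far the pair lies beyond the range of the Euclidean wave equation and of the discrete Schr\"odinger equation, respectively. For a frequency $k>0$ we put
\begin{equation}\label{weight}
\rho(k)=\frac{m^2}{m^2+k^2}+h^2k^2,\qquad w(k)=k^{d\kappa-\frac2q}(m+k)^{\frac1q}\rho(k)^{-a}.
\end{equation}
A tilde marks the same quantities for a second pair $(\tilde q,\tilde r)$. All implicit constants depend only on $d$ and the exponents. Our main theorem is the following.

\begin{thm}[Uniform Strichartz estimates for all masses]\label{thm:main}
Let $d\ge1$, and let $(q,r)$ and $(\tilde q,\tilde r)$ be admissible and not exceptional. Then for all $h>0$ and $m\ge0$,
\begin{equation}\label{hom}
\|U(t)u_0\|_{L_t^qL_h^r}\ls\la mh\ra^{6b}\|w(|\nabla_h|)u_0\|_{L_h^2}
\end{equation}
and
\begin{equation}\label{inhom}
\Big\|\int_0^tU(t-t')F(t')dt'\Big\|_{L_t^qL_h^r}\ls\la mh\ra^{6(b+\tilde b)}\|(w\tilde w)(|\nabla_h|)F\|_{L_t^{\tilde q'}L_h^{\tilde r'}}.
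\end{equation}
\end{thm}

The estimate \eqref{hom} is optimal in each of the parameters. Let $P_N$ be the Littlewood-Paley projections of Section 2. They localize to $|\xi|\sim N/h$, and $P_1$ collects all frequencies comparable to $1/h$.

\begin{thm}[Size of the dyadic pieces]\label{thm:size}
Let $h>0$ and $m\ge0$, and let $S_N$ be the norm of $U(t)P_N:L_h^2\to L_t^qL_h^r$.
\begin{enumerate}[(i)]
\item If $(q,r)$ is admissible and $(q,r,d)\ne(2,\infty,3)$, then
$$S_N\sim w(N/h)\quad(N<1),\qquad S_1\sim w(1/h)\la mh\ra^{6b}.$$
\item If $(q,r,d)=(2,\infty,3)$, then
$$S_N\sim w(N/h)\log^{\frac12}\Big(2+\frac1{\rho(N/h)}\Big)\quad(N<1),\qquad S_1\sim w(1/h)\log^{\frac12}(2+mh).$$
\item If $(q,r)$ is not admissible and $(d,m)\ne(1,0)$, then $S_N=\infty$ for some $N$.
\end{enumerate}
\end{thm}

For unit mass we obtain a complete answer to the question in \cite{HY}.

\begin{cor}[Klein-Gordon equation]\label{cor:KG}
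Let $d\ge1$. The estimate
\begin{equation}\label{KGest}
\|e^{-it\sqrt{1-\Delta_h}}u_0\|_{L_t^qL_h^r}\le C\|u_0\|_{H_h^s}
\end{equation}
holds with $C$ independent of $h\in(0,1]$ if and only if $(q,r)$ is admissible and
$$s\ge s(q,r):=\max\Big\{d\Big(\frac12-\frac1r\Big)-\frac1q,\ \frac12-\frac1r+\frac1q\Big\},$$
where the inequality must be strict for the exceptional pairs.
\end{cor}

The next corollary contains Theorem \ref{thm:HY} and extends it to every mass.

\begin{cor}[Non-relativistic limit]\label{cor:S}
Suppose that $\frac1q\le\frac d3\kappa$ and that $(q,r)$ is not exceptional. Then, uniformly in $h>0$ and $0<m\le\infty$,
\begin{equation}\label{NR}
\|e^{-itH_{m,h}}u_0\|_{L_t^qL_h^r}\ls\big\||\nabla_h|^{d\kappa-\frac2q}\la\nabla_h/m\ra^{\frac1q+2a}u_0\big\|_{L_h^2}.
\end{equation}
For $m=\infty$ and $(q,r,d)=(2,\infty,3)$, this estimate fails on every fixed lattice.
\end{cor}

\begin{rem}
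$(i)$ On the line $\frac1q=\frac d3\kappa$ we have $d\kappa-\frac2q=\frac1q$, so \eqref{NR} with $m=\infty$ is the first estimate of Theorem \ref{thm:HY}. The second is the limit of \eqref{inhom}; see Section 6. The triple excluded in Theorem \ref{thm:HY} cannot be added.\\
$(ii)$ The index $s(q,r)$ is the one for the Klein-Gordon equation on $\R^d$. So the lattice restricts the range of pairs but costs no further derivative. For $d=1$ and $\frac1q=\frac\kappa3$ it equals $\frac4q$. This is also what the dispersive estimate in \cite[Section 7]{HY} gives; the operator $|\nabla_h|^{1/3}\la\nabla_h\ra$ in \cite[Theorem 1.5]{HY} should be raised to the power $\frac3q$.\\
$(iii)$ For $d=4$ the estimates in \cite{CI} require strict inequality in \eqref{adm}, because of the logarithm in the decay rate. To our knowledge the case of equality, which includes $(q,r)=(2,6)$, is new even for $h=m=1$.\\
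$(iv)$ For $d=2$, summing Propositions \ref{prop:low} and \ref{prop:high} gives $\|U_{m,1}(t)\|_{\ell^1\to\ell^\infty}\ls\la t\ra^{-3/4}$ uniformly in $m\in[0,1]$. The uniform rate conjectured in \cite{Cha} is $\la t\ra^{-2/3}$.\\
$(v)$ We do not study inhomogeneous estimates for non-admissible pairs. The case $(d,m)=(1,0)$ is left out of Theorem \ref{thm:size}$(iii)$ because its dispersion relation has no inflection point away from the origin.
\end{rem}

As in \cite{HY}, the proof rests on frequency localized dispersive estimates and on the theorem of Keel and Tao \cite{KT}. At low frequency, the mass and the lattice bend the light cone in opposite directions, and the two effects cancel at the frequency $\sqrt{m/h}$. We show that the resulting degeneracy is only a fold.

At high frequency we write $U(t)$ as a superposition of Schr\"odinger flows, so that its kernel becomes a one-dimensional integral of a product of Bessel functions. A factorization of this type was used by You and Zhan \cite{YZ} and by Chen \cite{Chen}. In \cite{YZ} the integrand is estimated in absolute value, and we do the same when $d\ge5$ and $t$ is large. This is not sharp for $d\le3$, and it is not uniform for large mass. In those cases we use the oscillation of the integrand. The main point is an elementary inequality (Lemma \ref{lem:alg}), a quantitative counterpart of the classifications of critical points in \cite{CI} and \cite{Cheng}. For $d=4$ we remove the logarithm by a second Littlewood-Paley decomposition, in a single coordinate.

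\subsection{Organization of the paper}
Section 2 fixes notation and recalls standard tools. In Section 3 we state the dispersive estimates and deduce from them Theorem \ref{thm:main} and the upper bounds in Theorem \ref{thm:size}. The dispersive estimates are proved in Sections 4 and 5, and the corollaries in Section 6. The appendix contains the lower bounds.

\section{Preliminaries}

\subsection{Scaling and Fourier transform}
If $u_0(x)=v_0(x/h)$, then $U_{m,h}(t)u_0(x)=U_{mh,1}(t/h)v_0(x/h)$. Theorems \ref{thm:main} and \ref{thm:size} are invariant under this change of variables. So \emph{we take $h=1$ unless stated otherwise}, and we write $\ell^p$ for $L_1^p$ and $\nabla$ for $\nabla_1$. We denote by $\chi(D)$ the Fourier multiplier with symbol $\chi$ on the torus $[-\pi,\pi]^d$. The symbol of $U(t)$ is $e^{-it\omega}$, where
$$\omega=\sqrt{m^2+\lambda},\qquad\lambda(\xi)=\sum_{j=1}^d(2-2\cos\xi_j).$$

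\subsection{Littlewood-Paley projections}
Let $\phi$ be a smooth, radial, nonincreasing function with $\phi=1$ for $|\xi|\le1$ and $\phi=0$ for $|\xi|\ge2$. Put $\varphi=\phi-\phi(2\,\cdot)$. We fix a small dyadic number $N_0=N_0(d)$, to be chosen in Section 4. For $N\in\{1\}\cup\{N_0,N_0/2,\dots\}$ we set $P_N=\psi_N(D)$, where
$$\psi_1(\xi)=1-\phi(\xi/N_0),\qquad\psi_N(\xi)=\varphi(\xi/N)\quad(N\le N_0).$$
On $\Z_h^d$ the symbol is $\psi_N(h\xi)$.

For $d=4$ we need a second partition of the identity. Let $\mathcal Q$ consist of the multipliers with the symbols $\varphi((\xi_1\pm\frac\pi2)/\delta)$, for dyadic $\delta\le N_0$, together with the identity minus their sum. To the last one we assign $\delta=1$. On the support of each symbol we have $|\cos\xi_1|\sim\delta$.

All of these operators have kernels bounded in $\ell^1$. Let $\Pi$ run through either family, and let $\tilde\Pi$ be the sum of $\Pi$ and its neighbors, so that $\Pi\tilde\Pi=\Pi$. For $2\le r<\infty$,
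\begin{equation}\label{LP}
\|f\|_{\ell^r}\ls\Big(\sum_\Pi\|\Pi f\|_{\ell^r}^2\Big)^{\frac12},\qquad\Big(\sum_\Pi\|\tilde\Pi f\|_{\ell^{r'}}^2\Big)^{\frac12}\ls\|f\|_{\ell^{r'}}.
\end{equation}
The second inequality follows from Minkowski's inequality and the square function estimate on the lattice \cite[Theorem 4.2]{HY}. For $\mathcal Q$ that estimate is applied in the variable $x_1$, after a modulation. The first inequality follows from the second by duality.

\subsection{Standard estimates}
Let $\|g\|_{BV}$ be the sum of the supremum of $|g|$ and the total variation of $g$. Van der Corput's lemma \cite[Chapter VIII]{St} states that if $j\ge2$ and $|\Psi^{(j)}|\ge\Lambda$ on an interval $I$, then
\begin{equation}\label{vdC}
\Big|\int_Ie^{i\Psi}g\Big|\ls\Lambda^{-1/j}\|g\|_{BV(I)}.
\end{equation}
The next lemma is \cite[Theorem 1.2]{KT} after a rescaling of time.

\begin{lem}[Keel-Tao]\label{lem:KT}
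Let $V(t)$ be contractions on $\ell^2$ with $\|V(t)V(t')^*\|_{\ell^1\to\ell^\infty}\le A|t-t'|^{-\sigma}$, where $\sigma>0$. If $\frac1q=\sigma\kappa$ and $(q,r)\ne(2,\infty)$, then
$$\|V(t)f\|_{L^q\ell^r}\ls A^\kappa\|f\|_{\ell^2},\qquad\Big\|\int_{t'<t}V(t)V(t')^*F(t')dt'\Big\|_{L^q\ell^r}\ls A^{2\kappa}\|F\|_{L^{q'}\ell^{r'}}.$$
\end{lem}

We also use the Christ-Kiselev lemma \cite{CK}: if an integral operator in time is bounded from $L^p(X)$ to $L^q(Y)$ with $p<q$, then so is its restriction to $t'<t$.

\section{Uniform Strichartz Estimates (Proof of Theorem \ref{thm:main})}

Each dyadic piece of the flow has two time scales, namely
$$T_N=\frac{m+N}{N^2},\quad T_N'=\frac{T_N}{\rho(N)}\quad(N\le N_0),\qquad T_1=\la m\ra,\quad T_1'=\la m\ra^7.$$
We note that $T_N'\gs T_N$, and that $\rho(N)\sim(m^2+N^4)/(m+N)^2$.

\begin{prop}[Low frequency dispersive estimate]\label{prop:low}
There is $C_1=C_1(d)$ such that for $N\le N_0$,
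$$\|U(t)P_N\|_{\ell^1\to\ell^\infty}\ls N^d\la t/T_N\ra^{-\frac{d-1}2}\la t/T_N'\ra^{-\beta},$$
where $\beta=\frac13$ if $C_1^{-1}\le m/N^2\le C_1$, and $\beta=\frac12$ otherwise.
\end{prop}

\begin{prop}[High frequency dispersive estimate]\label{prop:high}
If $d\ne4$, then
$$\|U(t)P_1\|_{\ell^1\to\ell^\infty}\ls\la t/T_1\ra^{-\frac d3}\la t/T_1'\ra^{-(\sigma_d-\frac d3)}.$$
If $d=4$, the same bound holds for $U(t)P_1Q$, uniformly in $Q\in\mathcal Q$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} and of the upper bounds in Theorem \ref{thm:size}, assuming Propositions \ref{prop:low} and \ref{prop:high}]
By a \emph{block} we mean one of the operators $P_N$, except that for $d=4$ we replace $P_1$ by the operators $P_1Q$. Each block $\Pi$ satisfies
$$\|U(t)\Pi\|_{\ell^1\to\ell^\infty}\ls A_N(|t|),\qquad A_N(t):=N^d\la t/T_N\ra^{-\alpha}\la t/T_N'\ra^{-\beta},$$
where $\alpha,\beta$ are given by the propositions and $\alpha+\beta\ge\sigma_d$. So for an admissible pair,
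$$B_N:=\sup_{t>0}t^{\frac1q}A_N(t)^\kappa\sim N^{d\kappa}T_N^{\frac1q}\Big(\frac{T_N'}{T_N}\Big)^{(\frac1q-\alpha\kappa)_+}\sim\begin{cases}w(N),&N<1,\\w(1)\la m\ra^{6b},&N=1.\end{cases}$$

\emph{Step 1: a single frequency.} The symbol of $\Pi$ is nonnegative, so we may put $V(t)=U(t)\Pi^{1/2}$. Then $V(t)V(t')^*=U(t-t')\Pi$. If $(q,r)\ne(2,\infty)$, we get
\begin{equation}\label{block}
\|U(t)\Pi f\|_{L^q\ell^r}\ls B_N\|\Pi^{1/2}f\|_{\ell^2}.
\end{equation}
This is Lemma \ref{lem:KT} with $\sigma=1/(q\kappa)$ when $q<\infty$, and Bernstein's inequality when $q=\infty$. Thus $S_N\ls B_N$, unless $(d,N)=(4,1)$.

Let $(d,N)=(4,1)$. If $r<\infty$, we sum \eqref{block} over $Q$, using \eqref{LP}, Minkowski's inequality and $\sum_Q\|Q^{1/2}f\|_{\ell^2}^2=\|f\|_{\ell^2}^2$. If $r=\infty$, we use $\ell^{r_0}\subset\ell^\infty$, where $r_0\le8$ is defined by $\frac1q=\frac43(\frac12-\frac1{r_0})$. Both pairs have $b=0$, so again $S_1\ls B_1$.

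In the remaining cases $(q,r)=(2,\infty)$, so that $d\ge3$ and $\alpha\ge1$. A $TT^*$ argument and Young's inequality give $S_N^2\ls\int_0^\infty A_N(t)dt$. The integral is comparable to $N^dT_N\sim w(N)^2$ if $d\ge4$, and to $N^3T_N\log(2+T_N'/T_N)$ if $d=3$. This proves the upper bounds in Theorem \ref{thm:size}.

\emph{Step 2: proof of \eqref{hom}.} For $r<\infty$, we apply \eqref{LP} and Minkowski's inequality, and then Step 1 to each $\tilde P_Nu_0$.

Let $r=\infty$. Since the pair is not exceptional, $\sigma:=2/q$ lies in $(0,1)$ and differs from $\frac{d-1}2$. Moreover $\sigma\le\sigma_d<\frac d2$. Put $T_N^*=T_N$ if $\sigma<\frac{d-1}2$, and $T_N^*=T_N'$ otherwise. For those $N\le N_0$ with $\beta=\frac12$, there is $c>0$ such that
$$w(N)^{-2}t^\sigma A_N(t)\ls\min\{t/T_N^*,\,T_N^*/t\}^c.$$
For the $O(1)$ other values of $N$ the left side is bounded. On each of the ranges cut out by $N=m$ and $N=\sqrt m$, the quantity $T_N^*$ is comparable to a nonzero power of $N$ times a power of $m$. Hence
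$$\sum_{N\le N_0}w(N)^{-2}A_N(t)\ls t^{-\sigma}.$$
Let $M=(\sum_{N\le N_0}w(N)^{-2}P_N)^{1/2}$. By $TT^*$ and the Hardy-Littlewood-Sobolev inequality, $U(t)M$ maps $\ell^2$ to $L^q\ell^\infty$. The symbol of $I-P_1$ is bounded by a constant times that of $Mw(|\nabla|)$. So \eqref{hom} holds for $(I-P_1)u_0$, and $P_1u_0$ was treated in Step 1.

\emph{Step 3: proof of \eqref{inhom}.} Composing \eqref{hom} with its dual for $(\tilde q,\tilde r)$ gives \eqref{inhom} with the integral taken over $\R$. The Christ-Kiselev lemma then gives \eqref{inhom}, unless $q=\tilde q=2$.

In that case $d\ge3$ and $r,\tilde r<\infty$. We claim that for each block,
\begin{equation}\label{double}
\Big\|\int_{t'<t}U(t-t')\Pi F(t')dt'\Big\|_{L^2\ell^r}\ls B_N\tilde B_N\|F\|_{L^2\ell^{\tilde r'}}.
\end{equation}
We may replace $F$ on the right by $\tilde P_NF$, or by $\tilde Q\tilde P_1F$ if $\Pi=P_1Q$. Since $w\tilde w$ satisfies symbol estimates uniformly in $m$, we have
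$$(w\tilde w)(N)\|\tilde P_NF\|_{\ell^{\tilde r'}}\ls\|\tilde P_N(w\tilde w)(|\nabla|)F\|_{\ell^{\tilde r'}}.$$
Therefore \eqref{inhom} follows from \eqref{double} and both inequalities in \eqref{LP}.

\emph{Step 4: proof of \eqref{double}.} For $r=\tilde r$ this is Lemma \ref{lem:KT}. Let $r\ne\tilde r$, and write $f_\kappa(t)=t^{1/2}A_N(t)^\kappa$. As in \cite{KT}, take a Whitney decomposition of $\{t'<t\}$, and let $R_\tau$ be the part of the operator coming from squares of dyadic side $\tau$. Then $R_\tau:L^2\ell^1\to L^2\ell^\infty$ has norm $\ls f_{1/2}(\tau)^2$. Lemma \ref{lem:KT}, applied to $V(t)$ cut off to intervals of length $\tau$, gives
$$\|R_\tau\|_{L^2\ell^{\tilde r_1'}\to L^2\ell^{r_1}}\ls\sup_{t\le\tau}f_{\kappa_1}(t)\ \sup_{t\le\tau}f_{\tilde\kappa_1}(t)\qquad\text{for all }2<r_1,\tilde r_1<\infty.$$
Fix a small $\theta>0$, and define $\kappa_1<\kappa$ by $\kappa=(1-\theta)\kappa_1+\frac\theta2$, and similarly $\tilde\kappa_1$. By interpolation,
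$$\|R_\tau\|_{L^2\ell^{\tilde r'}\to L^2\ell^r}\ls g_\kappa(\tau)g_{\tilde\kappa}(\tau),\qquad g_\kappa(\tau)=f_{1/2}(\tau)^\theta\sup_{t\le\tau}f_{\kappa_1}(t)^{1-\theta}.$$
On the three ranges separated by $T_N$ and $T_N'$, the function $f_\kappa$ is comparable to a power, with the decreasing exponents
$$\tfrac12,\qquad\tfrac12-\alpha\kappa,\qquad\tfrac12-(\alpha+\beta)\kappa\le0.$$
Where the exponent is nonnegative, $f_{\kappa_1}$ increases, and so $g_\kappa\sim f_\kappa$. Let $t^*$ be the point, if there is one, after which the exponent is negative. For small $\theta$, both $f_{\kappa_1}$ and $f_{1/2}$ have negative exponents after $t^*$, and there $g_\kappa(\tau)\sim B_N(f_{1/2}(\tau)/f_{1/2}(t^*))^\theta$. Thus $g_\kappa\ls B_N$ everywhere, and $g_\kappa$ has dyadic sum $\ls B_N$ on each range where the exponent is not zero. Since $\kappa\ne\tilde\kappa$, the exponents of $f_\kappa$ and $f_{\tilde\kappa}$ do not vanish on the same range. Hence $\sum_\tau g_\kappa g_{\tilde\kappa}\ls B_N\tilde B_N$.
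\end{proof}

\section{Low Frequency Dispersion (Proof of Proposition \ref{prop:low})}

We may assume that $R:=t/T_N\ge1$. Up to a constant factor, the kernel of $U(t)P_N$ has the modulus of
$$N^d\int e^{iR(v\cdot\eta-\Phi(\eta))}\varphi(\eta)d\eta,\qquad\Phi(\eta)=T_N\big(\omega(N\eta)-m\big),$$
where $v=Nx/R$. With $\mu=\frac m{m+N}$ and $l=N^{-2}\lambda(N\eta)$, we have
$$\Phi=\frac l{\mu+\sqrt{\mu^2+(1-\mu)^2l}}.$$
So $\Phi$ is jointly smooth in $(\eta,N,\mu)$ on the compact set $\{\frac14\le|\eta|\le4\}\times[0,N_0]\times[0,1]$. Write $c_j=\cos N\eta_j$ and $s_j=\sin N\eta_j$. Then
$$\nabla^2\Phi=\frac{m+N}\omega\Big(c_j\delta_{jk}-\frac{s_js_k}{\omega^2}\Big)_{j,k},$$
and by the formula for a rank one perturbation,
\begin{equation}\label{det}
\det\nabla^2\Phi=\Big(\frac{m+N}\omega\Big)^d\frac{c_1\cdots c_d}{\omega^2}\big(m^2-N^4G\big),\qquad G:=N^{-4}\sum_j\frac{(1-c_j)^2}{c_j}.
\end{equation}
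Here $\omega\sim m+N$, and $G=\frac14\sum\eta_j^4+O(N^2)$ together with its derivatives.

By a partition of unity and symmetry, we may replace $\varphi$ by a bump function on a small cube where $|\eta_1|\gs1$. Write $\eta=(\eta_1,\eta')$. Since $s_j^2\le2-2c_j$, we have $\sum_{j\ge2}s_j^2\le(1-c)\omega^2$ there, for some $c=c(d)>0$. So $\nabla_{\eta'}^2\Phi$ is uniformly positive definite if $N_0$ is small.

If the $\eta'$-gradient of the phase is bounded below on the cube, the integral is $O(R^{-M})$ for every $M$. Otherwise there is a unique critical point $\eta'(\eta_1)$ in a fixed dilate of the cube, for every relevant $\eta_1$. Stationary phase with parameters then turns the integral into
\begin{equation}\label{reduced}
R^{-\frac{d-1}2}\int e^{-iR\Psi(\eta_1)}g(\eta_1)d\eta_1+O(R^{-\frac{d+1}2}),\qquad\|g\|_{BV}\ls1.
\end{equation}
(For $d=1$ this step is empty.) Along the curve $\eta(\eta_1)=(\eta_1,\eta'(\eta_1))$, \eqref{det} gives
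$$\Psi''=\frac{\det\nabla^2\Phi}{\det\nabla_{\eta'}^2\Phi}=e(\eta_1)\,\frac{m^2-N^4G(\eta(\eta_1))}{(m+N)^2},$$
where $e\sim1$ has bounded derivatives.

Since $G\sim1$, we can fix $C_1$, independently of $N_0$, so that $|\Psi''|\sim\rho(N)$ whenever $m/N^2\notin[C_1^{-1},C_1]$. In that case \eqref{vdC} bounds the integral in \eqref{reduced} by $\la\rho(N)R\ra^{-1/2}$.

Now let $m/N^2\in[C_1^{-1},C_1]$. Then $\rho(N)\sim N^2$ and $\mu=O(N)$, so $\Phi=|\eta|+O(N)$ in $C^2$. The tangent vector $\dot\eta=(1,\dot\eta')$ is determined by the condition that the last $d-1$ rows of $\nabla^2\Phi$ annihilate it. For the phase $|\eta|$ this vector is $\eta/\eta_1$. Hence $\dot\eta=\eta/\eta_1+O(N)$, and
$$\frac d{d\eta_1}G(\eta(\eta_1))=\frac1{\eta_1}\sum_j\eta_j^4+O(N).$$
For small $N_0$ this is bounded away from zero, so $|\Psi''|+|\Psi'''|\gs\rho(N)$. Also $\Psi''/\rho(N)$ is bounded in $C^2$. Thus the domain splits into $O(1)$ intervals, on each of which one of the two derivatives is $\gs\rho(N)$ in modulus. By \eqref{vdC}, the integral in \eqref{reduced} is $O(\la\rho(N)R\ra^{-1/3})$.

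Since $\rho(N)R=t/T_N'$ and $\rho(N)\ls1$, the proposition follows. \qed

\section{High Frequency Dispersion (Proof of Proposition \ref{prop:high})}

In this section we put
$$T=t/\la m\ra,\qquad\ep=\la m\ra^{-2}.$$
We may assume that $T\ge8$. The bound to be proved is then
\begin{equation}\label{goal}
T^{-\frac d3}(1+\ep^3T)^{-(\sigma_d-\frac d3)}.
\end{equation}
On the support of $\psi_1$ we have $\omega\sim\la m\ra$.

The case $d=1$ is direct. We have
\begin{equation}\label{1d}
\omega''=\omega^{-3}\Gamma,\qquad\Gamma=m^2\cos\xi-(1-\cos\xi)^2,\qquad\Gamma'=-\omega^2\sin\xi.
\end{equation}
On the support of $\psi_1$, the sine is small only near $\xi=\pi$, and there $|\Gamma|\sim\la m\ra^2$. So $|\omega''|+|\omega'''|\gs\la m\ra^{-1}$, while all derivatives of $\omega$ are $O(\la m\ra^{-1})$. Now \eqref{vdC} gives $T^{-1/3}$. From here on, $d\ge2$.

\subsection{Reduction to a product of Bessel functions}
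We start from the classical subordination formula
$$e^{-it\omega}=\frac{e^{i\pi/4}t}{\sqrt{2\pi}}\int_0^\infty e^{-\frac i2(t^2/z+z\omega^2)}z^{-\frac32}dz,\qquad t,\omega>0.$$
The improper integral becomes a Fresnel integral in $\sinh y$ under the substitution $z=(t/\omega)e^{2y}$ and symmetrization in $y$.

For $\xi$ in the support of $\psi_1$, the stationary point $z=t/\omega$ is comparable to $T$. Let $\chi_0\in C_c^\infty(0,\infty)$ equal $1$ on a neighborhood of all possible values of $\la m\ra/\omega$, and insert the cutoff $\chi_0(z/T)$. In the variable $y=z/T$, the discarded part has a phase whose derivative is $\gs t\la m\ra(1+y^{-2})$ in modulus, and it has the prefactor $(t\la m\ra)^{1/2}$. Integrating by parts, we see that it is $O(T^{-M})$ for every $M$.

The Fourier coefficients of $e^{iz\cos\xi}$ are $i^{|n|}J_{|n|}(z)$, and $P_1$ is bounded on $\ell^\infty$. So it suffices to bound
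\begin{equation}\label{K}
K=(\ep T)^{-\frac12}\int_Ie^{i\Psi_0(z)}g_0(z)\prod_{j=1}^dJ_{n_j}(z)\,dz
\end{equation}
by \eqref{goal}, uniformly in $n_j=|x_j|$. Here $I$ is an interval on which $z\sim T$, $\|g_0\|_{BV}\ls1$, and
$$\Psi_0(z)=-\tfrac12\big(t^2/z+(m^2+2d)z\big),\qquad|\Psi_0''|\sim(\ep T)^{-1}.$$

By \eqref{vdC} we have $|J_n(z)|\ls z^{-1/3}$. We need the following form of the usual asymptotics. For $z>n$, let $\gamma_n(z)=\sqrt{1-n^2/z^2}$, and let $\theta_n$ be a primitive of $\gamma_n$. Split $I$ into the two intervals
$$I_n^+=\{z\in I:z>n,\ \gamma_n(z)\ge T^{-1/3}\},\qquad I_n^-=I\setminus I_n^+.$$

\begin{lem}\label{lem:Bessel}
The following hold uniformly in the integer $n\ge0$.
\begin{enumerate}[(i)]
\item On $I_n^+$ we have $J_n=(z\gamma_n)^{-1/2}(\alpha_ne^{i\theta_n}+\overline{\alpha_n}e^{-i\theta_n})$, where $\|\alpha_n\|_{BV}\ls1$.
\item $\|J_n\|_{BV(I_n^-)}\ls T^{-1/3}$ and $\|J_n\|_{L^1(I_n^-)}\ls1$.
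\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Let $\partial=z\frac d{dz}$ and $p=z\gamma_n=\sqrt{z^2-n^2}$. Bessel's equation reads $\partial^2J_n+p^2J_n=0$. The functions $e_\pm=p^{-1/2}e^{\pm i\theta_n}$ have the Wronskian $e_-\partial e_+-e_+\partial e_-=2i$, and they satisfy
$$\partial^2e_\pm+p^2e_\pm=Ve_\pm,\qquad V=p^{1/2}\partial^2p^{-1/2}=O(z^4p^{-4}).$$
Put $\alpha_n=\frac1{2i}(e_-\partial J_n-J_n\partial e_-)$. Then $J_n=\alpha_ne_++\overline{\alpha_n}e_-$ and $|\partial\alpha_n|=\frac12|VJ_ne_-|\le|V|p^{-1}|\alpha_n|$. For $z_0\in I_n^+$, since $z/p$ decreases,
$$\int_{z_0}^\infty\frac{|V|}p\frac{dz}z\ls\int_{p(z_0)}^\infty\frac{z^2}{p^4}dp\le\frac1{z_0\gamma_n(z_0)^3}\ls1.$$
By Hankel's asymptotics \cite[\S7.21]{W}, $|\alpha_n|\to(2\pi)^{-1/2}$ as $z\to\infty$. Gronwall's inequality gives the claim.

$(ii)$ If $I_n^-$ is not empty, then $n\gs T$. We use that $J_n$ and $J_n'$ are positive on $(0,n]$, and that $J_n'(n)\ls n^{-2/3}$ \cite[\S\S8.2, 15.3]{W}. On $I\cap(0,n]$ the $BV$ bound follows from monotonicity. Integrating Bessel's equation gives
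$$\int_0^n(n-z)J_n\,dz\le\int_0^n\frac{n^2-z^2}zJ_n\,dz=nJ_n'(n)\ls n^{1/3}.$$
Together with $J_n(n)\ls n^{-1/3}$, this yields $\int_0^nJ_n\ls1$. On the rest of $I_n^-$ we have $0<z-n\ls T^{1/3}$ and $n\sim T$. Integrating the equation from $n$ to $z$ gives $|J_n'(z)|\ls T^{-2/3}$, and both bounds follow.
\end{proof}

\subsection{An algebraic lemma}
The next lemma is used only when $d=2,3$.

\begin{lem}\label{lem:alg}
Let $0<|c_1|\le\dots\le|c_d|\le1$ and $W\ge W_0>0$. Put $\zeta_j=c_j^{-2}-1$ and $M_k=\sum_jc_j\zeta_j^k$. Then, with constants depending only on $W_0$,
\begin{align}
|W-M_1|+c_1^2|M_2|&\gs W&&\text{if }d=2,\label{alg2}\\
|W-M_1|+c_1^2|M_2|+c_1^4|M_3|&\gs c_1^2|c_3|^{-3}&&\text{if }d=3.\label{alg3}
\end{align}
\end{lem}

\begin{proof}
If $d=2$, we put $c_3=1$, which does not change $M_k$. The numbers $\zeta_j$, $p_j=|c_j|\zeta_j$ and $\mu_j=|c_j|\zeta_j^2$ are nonincreasing in $j$, and $p_j\le\zeta_j$. Let $\eta=W_0/6$. If $\zeta_j\ge\eta$, then $\zeta_j\sim c_j^{-2}$.

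Suppose first that $\zeta_3<\eta$. If $\zeta_1<\eta$, then $|M_1|\le3\eta$. Otherwise we use
$$\zeta_1|c_1\zeta_1+c_2\zeta_2|\le2|c_1\zeta_1^2+c_2\zeta_2^2|.$$
For equal signs this holds because $\zeta_1(p_1+p_2)\le2\mu_1$, and for opposite signs because $\zeta_1(p_1-p_2)\le\mu_1-\mu_2$. It follows that
$$|M_1|\le p_3+2(|M_2|+\mu_3)/\zeta_1\le3\eta+Cc_1^2|M_2|.$$
Since $3\eta\le W/2$, we obtain \eqref{alg2} in both cases. This also gives \eqref{alg3}, as $|c_3|\sim1$.

Now suppose that $\zeta_3\ge\eta$. Then $\mu_3\sim|c_3|^{-3}$ and $\zeta_1\sim c_1^{-2}$. So it is enough to show that
$$|M_2|+|M_3|/\zeta_1\ge\mu_3/10.$$
We may assume that $c_1>0$. If $c_2>0$ or $c_3>0$, then $M_2\ge\mu_3$. Otherwise $M_2=\mu_1-\mu_2-\mu_3$, and
$$M_3-\zeta_2M_2=(\zeta_1-\zeta_2)\mu_1+(\zeta_2-\zeta_3)\mu_3\ge(\zeta_1-\zeta_3)\mu_3.$$
This suffices if $\zeta_3\le0.9\,\zeta_1$. If $\zeta_3>0.9\,\zeta_1$, then $\mu_3\ge0.81\,\mu_1$, and so $-M_2\ge2\mu_3-\mu_1\ge\mu_3/2$.
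\end{proof}

\subsection{Estimate of the kernel}
Let $c_0>0$ be a small constant.

\emph{Case 1: $\ep^3T\le c_0$.} Split $I$ into at most $d+1$ intervals, each of which lies in $I_{n_j}^+$ or in $I_{n_j}^-$ for every $j$. By Lemma \ref{lem:Bessel}, on each of them the integrand in \eqref{K} is a sum of at most $2^d$ terms $e^{i\Psi}g$ with $\|g\|_{BV}\ls T^{-d/3}$. Here $\Psi-\Psi_0$ is a sum of phases $\pm\theta_{n_j}$. On $I_n^+$ we have $|\theta_n''|\le(z\gamma_n)^{-1}\ls T^{-2/3}$, whereas
$$|\Psi_0''|\sim(\ep T)^{-1}\ge c_0^{-1/3}T^{-2/3}.$$
So $|\Psi''|\sim(\ep T)^{-1}$ if $c_0$ is small, and \eqref{vdC} gives $|K|\ls T^{-d/3}$. This proves the proposition in Case 1, also for $d=4$, since the operators $Q$ are uniformly bounded on $\ell^\infty$.

In the remaining cases $\ep^3T\ge c_0$. Then \eqref{goal} is comparable to $\ep^{-1/4}T^{-3/4}$ if $d=2$, and to $\ep^{-1/2}T^{-\sigma_d}$ if $d\ge3$.

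\emph{Case 2: $d=4$.} Let $Q\in\mathcal Q$ have the symbol $\chi(\xi_1)$ and the parameter $\delta$. The effect of $Q$ is to replace $J_{n_1}$ in \eqref{K} by
$$E(z)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(x_1\xi+z\cos\xi)}\chi(\xi)d\xi.$$
By \eqref{vdC}, $|E|\ls(T\delta)^{-1/2}$ on $I$. Moreover $\|E\|_{L^2(I)}\ls\delta^{1/2}$. For $\delta=1$ this follows from the pointwise bound. For $\delta<1$ it follows from Plancherel's theorem in the variable $\cos\xi$, because $|\sin\xi|\sim1$ on the support of $\chi$. So the Lorentz norm satisfies
$$\|E\|_{L^{4,1}(I)}\ls\|E\|_{L^2(I)}^{1/2}\|E\|_{L^\infty(I)}^{1/2}\ls T^{-1/4},$$
uniformly in $\delta$. By Lemma \ref{lem:Bessel}, $|J_n|\ls T^{-1/4}(z-n)^{-1/4}$ on $I_n^+$, and $\|J_n\|_{L^4(I_n^-)}\ls T^{-1/4}$. Hence $\|J_n\|_{L^{4,\infty}(I)}\ls T^{-1/4}$. H\"older's inequality in Lorentz spaces now gives the bound $(\ep T)^{-1/2}T^{-1}$, as required.

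\emph{Case 3: $d\ne4$.} We order the indices so that $n_1\ge\dots\ge n_d$. By Lemma \ref{lem:Bessel}$(ii)$, the interval $I_{n_1}^-$ contributes at most a constant times
$$(\ep T)^{-1/2}T^{-(d-1)/3}=T^{-d/3}(\ep^3T)^{-1/6}.$$
This is acceptable because $\sigma_d-\frac d3\le\frac16$.

We split $I_{n_1}^+$ into the intervals $I_\delta$ on which $\delta/2<\gamma_{n_1}\le\delta$, where $\delta$ is dyadic and $T^{-1/3}\le\delta\le1$. Their lengths satisfy $|I_\delta|\ls L:=T\delta^2$. Let $\nu_j=n_j^2/n_1^2$, with $\nu_j=1$ if $n_1=0$. Since $\gamma_{n_j}^2=1-\nu_j+\nu_j\gamma_{n_1}^2$, on $I_\delta$ we have
$$\gamma_{n_j}\sim\delta_j:=\max\{\delta,\sqrt{1-\nu_j}\}.$$
By Lemma \ref{lem:Bessel}$(i)$, the contribution of $I_\delta$ to $K$ is a sum of $2^d$ terms
\begin{equation}\label{Kdelta}
K_\delta=(\ep T)^{-\frac12}\int_{I_\delta}e^{i\Psi}g\,dz,\qquad\Psi=\Psi_0+\sum_j\pm\theta_{n_j},\qquad\|g\|_{BV}\ls\prod_j(T\delta_j)^{-\frac12}.
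\end{equation}

If $d\ge5$, we take absolute values and find
$$\sum_\delta|K_\delta|\ls(\ep T)^{-\frac12}T^{1-\frac d2}\sum_{\delta\ge T^{-1/3}}\delta^{2-\frac d2}\ls\ep^{-\frac12}T^{-\frac{2d+1}6}.$$

Let $d=2$ or $3$. In the variable $y=T^2/z^2\sim1$ we have $\Psi'(z)=f(y)$, where
$$f(y)=\frac y{2\ep}-\frac{m^2+2d}2+\sum_jc_j,\qquad c_j=\pm\gamma_{n_j}=\pm\sqrt{1-(n_j/T)^2y}.$$
With the notation of Lemma \ref{lem:alg} and $W=y/\ep\gs1$, differentiation gives
$$yf'=\tfrac12(W-M_1),\qquad y^2f''=-\tfrac14M_2,\qquad y^3f'''=-\tfrac38M_3.$$
By the chain rule and $\delta\le1$, we have $\delta^{2k}|f^{(k)}(y)|\ls\sum_{j=1}^kL^j|\Psi^{(j+1)}(z)|$. Hence Lemma \ref{lem:alg} shows that on $I_\delta$,
$$\sum_{j=2}^{d+1}L^j|\Psi^{(j)}|\gs\Lambda:=\begin{cases}T\delta^4/\ep,&d=2,\\T\delta^6/\delta_3^3,&d=3.\end{cases}$$
The functions $\Psi^{(j)}$ are algebraic of bounded degree. So $I_\delta$ splits into $O(1)$ intervals, on each of which a single term of the sum is $\gs\Lambda$. From \eqref{vdC}, \eqref{Kdelta} and the trivial bound we get
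$$|K_\delta|\ls(\ep T)^{-\frac12}\,T\delta^2\,(1+\Lambda)^{-\frac1{d+1}}\prod_j(T\delta_j)^{-\frac12}.$$
For $d=2$ this gives
$$\sum_\delta|K_\delta|\ls(\ep T)^{-\frac12}\sum_\delta\delta\,(1+T\delta^4/\ep)^{-\frac13}\ls\ep^{-\frac14}T^{-\frac34}.$$
For $d=3$, put $X_\delta=\delta\delta_3^{-1/2}$. This number grows by a factor of at least $\sqrt2$ when $\delta$ is doubled, so
$$\sum_\delta|K_\delta|\ls\ep^{-\frac12}T^{-1}\sum_\delta X_\delta(1+TX_\delta^6)^{-\frac14}\ls\ep^{-\frac12}T^{-\frac76}.$$
This completes the proof of Proposition \ref{prop:high}. \qed

\section{Klein-Gordon and Schr\"odinger Equations\\(Proof of Corollaries \ref{cor:KG} and \ref{cor:S})}

In this section $h$ is arbitrary again.

\begin{proof}[Proof of Corollary \ref{cor:KG}]
We have $s(q,r)=d\kappa-\frac1q+2a$. For $m=1$ we have $\rho(k)\ge\la k\ra^{-2}$, and therefore
\begin{equation}\label{wKG}
w(k)\ls k^{d\kappa-\frac2q}\la k\ra^{\frac1q+2a}.
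\end{equation}
For admissible pairs $d\kappa-\frac2q\ge0$, with strict inequality if $r>2$. So Theorem \ref{thm:main} gives \eqref{KGest} for non-exceptional pairs and $s\ge s(q,r)$. For an exceptional pair and $s>s(q,r)$, Theorem \ref{thm:size} and \eqref{wKG} show that $\sum_NS_N\la N/h\ra^{-s}\ls1$, which gives \eqref{KGest} as well.

Conversely, suppose that \eqref{KGest} holds uniformly. Then $(q,r)$ is admissible by Theorem \ref{thm:size}$(iii)$. Fix a dyadic $k\ge1$, and let $h\to0$ along dyadic values with $N=hk$. Then $\rho(k)\to\la k\ra^{-2}$, and the lower bounds in Theorem \ref{thm:size} give $k^{s(q,r)}\ls k^s$. Hence $s\ge s(q,r)$. For exceptional pairs, equality is ruled out by Proposition \ref{prop:fail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:S}]
Here $b=0$. For $m<\infty$ we have $e^{-itH_{m,h}}=e^{2im^2t}U(2mt)$, and
$$(2m)^{-\frac1q}w(k)\ls k^{d\kappa-\frac2q}\la k/m\ra^{\frac1q+2a}.$$
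So \eqref{NR} follows from \eqref{hom}. The case $m=\infty$ follows by Fatou's lemma. The last assertion is part of Proposition \ref{prop:fail}.
\end{proof}

If both pairs are as in Theorem \ref{thm:HY}, the same change of variables in \eqref{inhom} produces, as $m\to\infty$, a constant multiple of the operator $|\nabla_h|^{1/q+1/\tilde q}(1-h^2\Delta_h)^{-a-\tilde a}$ on the right. The last factor is a contraction on every $L_h^p$. This recovers the second estimate of Theorem \ref{thm:HY}.

\appendix
\section{Optimality}

We prove the lower bounds in Theorem \ref{thm:size} and the failure of the endpoint estimates. Part $(i)$ of the next lemma is Knapp's example. Part $(iii)$ uses the random paths of Montgomery-Smith \cite{MS}, in the form given by Guo, Li, Nakanishi and Yan \cite{GLNY}.

\begin{lem}\label{lem:test}
Let $h>0$, and let $\omega$ be a bounded real symbol. Let $\chi\ge0$ be bounded and supported in $\frac{3\pi}{4h}[-1,1]^d$, and let $B$ be the norm of $e^{-it\omega(D)}\chi(D):L_h^2\to L_t^qL_h^r$. Put $\Omega(\xi)=\omega(\xi)-\tau_0-v\cdot\xi$, with $\tau_0\in\R$ and $v\in\R^d$ arbitrary.
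\begin{enumerate}[(i)]
\item If $|\Omega|\ls1/T$ and $\chi\gs1$ on a parallelepiped $S$, then $B\gs T^{1/q}|S|^\kappa$.
\item If $r=\infty$ and $|\Omega|\ls1/T$ on a measurable set $S$, then $B^2\gs T^{2/q}\int_S\chi^2$.
\item If $(q,r)=(2,\infty)$, $\nu>0$, and $\Theta$ is a nonnegative multiple of $|\xi|$ or of $|\xi'|^2$, where $\xi=(\xi_1,\xi')$, then
$$B^2\gs\int\frac{\nu+\Theta}{(\nu+\Theta)^2+\Omega^2}\,\chi^2\,d\xi.$$
\end{enumerate}
\end{lem}

\begin{proof}
Define $u(t,x)=\int e^{i(x\cdot\xi-t\omega)}\chi f\,d\xi$ for all $x\in\R^d$. By the support condition, $u(t,x)=\sum_{n\in\Z^d}u(t,hn)\vartheta(x/h-n)$ for a fixed Schwartz function $\vartheta$. Hence $\|u\|_{L_t^qL^r(\R^d)}\ls B\|f\|_{L^2}$.

For $(i)$, take $\chi f=\mathbf 1_S$. Then $|u|\gs|S|$ when $|t|\ll T$ and $x-tv$ lies in a small multiple of the dual parallelepiped. For $(ii)$, take $f=\chi\mathbf 1_S$ and $x=tv$.

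For $(iii)$, let $X_t$ be a Cauchy process or a Brownian motion in $x'$ with $\mathbb Ee^{iX_t\cdot\xi}=e^{-t\Theta(\xi)}$. For each path, the Cauchy-Schwarz inequality gives
$$\Big|\int_0^\infty e^{-\nu t+it\tau_0}u(t,tv+X_t)dt\Big|\ls\nu^{-1/2}B\|f\|_{L^2}.$$
By duality, $\int|Z|^2\chi^2d\xi\ls B^2/\nu$, where $Z(\xi)=\int_0^\infty e^{-\nu t+i(X_t\cdot\xi-t\Omega)}dt$. Since the increments of $X_t$ are stationary, $\mathbb E|Z|^2=\nu^{-1}\operatorname{Re}(\nu+\Theta+i\Omega)^{-1}$. We conclude by taking expectations.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:size}]
We take $h=1$, and we apply Lemma \ref{lem:test} with $\chi$ a restriction of $\psi_N$.

\emph{Low frequencies.} Let $N\le N_0$ and $\rho=\rho(N)$. On a cube of side $cN$ centered at $Ne_1$ we have $\psi_N\gs1$. Let $\Omega$ be $\omega$ minus its linear approximation at $Ne_1$. By \eqref{1d}, on this cube
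$$|\Omega|\ls\frac{\rho N^2+|\xi'|^2}{m+N}.$$
The whole cube, with $T=T_N$, gives $S_N\gs N^{d\kappa}T_N^{1/q}$. Its part $|\xi_j|\le cN\rho^{1/2}$ $(j\ge2)$, with $T=T_N'$, gives
$$S_N\gs N^{d\kappa}T_N^{1/q}\rho^{\frac{d-1}2\kappa-\frac1q}.$$
Together these say that $S_N\gs w(N)$. For $(q,r,d)=(2,\infty,3)$ we use Lemma \ref{lem:test}$(iii)$ with $\nu=\rho N^2/(m+N)$ and $\Theta=|\xi'|^2/(m+N)$. We obtain
$$S_N^2\gs N(m+N)\int_{|\xi'|\le cN}\frac{d\xi'}{\rho N^2+|\xi'|^2}\sim w(N)^2\log(2+1/\rho).$$

\emph{High frequencies.} Write $\xi=(\frac\pi2,\dots,\frac\pi2)+y$ with $y$ small. Put $Y=\sum y_j$, $\Sigma=\sum\sin y_j$, $\ep=\la m\ra^{-2}$ and $\omega_*=\sqrt{m^2+2d}$. Then $\omega^2=\omega_*^2+2\Sigma$. Subtracting the linear approximation at $y=0$, we get
\begin{equation}\label{Omega}
\omega_*\Omega=\Sigma-Y+O(\ep\Sigma^2),\qquad\omega_*|\Omega|\ls|\Sigma-Y|+\ep Y^2.
\end{equation}
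Here $|\Sigma-Y|\ls|y|^3$. A cube of side $c$, with $T=\la m\ra$, gives $S_1\gs\la m\ra^{1/q}$. A cube of side $c\ep$, with $T=\la m\ra\ep^{-3}$, gives $S_1\gs\la m\ra^{1/q}\ep^{d\kappa-3/q}$. Thus $S_1\gs w(1)\la m\ra^{6b}$.

Let $(q,r,d)=(2,\infty,3)$. In view of the last bound, we may assume that $m$ is large. We have
\begin{equation}\label{cubic}
\omega_*\Omega=-\tfrac16\sum y_j^3+O(|y|^5+\ep|y|^2),\qquad|\omega_*\partial_1\Omega|\ls|y|^2+\ep|y|.
\end{equation}
Let $\delta$ be dyadic with $C\ep\le\delta\le c$, and let $y_2,y_3\in[\delta,2\delta]$. As $y_1$ runs through $[-3\delta,-\delta]$, the function $\omega_*\Omega$ changes sign. It has modulus $\gs\delta^3$ at both ends, and its derivative is $O(\delta^2)$. So $|\omega_*\Omega|\le\ep^3$ on a set of $y_1$ of measure $\gs\ep^3\delta^{-2}$. Integrating in $y_2,y_3$ and summing in $\delta$, we find
$$|\{|\omega_*\Omega|\le\ep^3\}|\gs\ep^3\log(1/\ep).$$
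Lemma \ref{lem:test}$(iii)$ with $\Theta=0$ and $\nu=\ep^3/\omega_*$ gives $S_1^2\gs\la m\ra\log(2+m)$.

\emph{Non-admissible pairs.} We fix $m$ and let $\delta\to0$ in the following examples.

For $d\ge3$, take $S=\{|Y|\le\delta^{3/2},\ |y_j|\le\delta\ (j\ge2)\}$. By \eqref{Omega} we may take $T=\delta^{-3}$. So $S_1<\infty$ forces $\frac3q\le(d+\frac12)\kappa$.

For $d=2$ we have $\Sigma=2\sin\frac Y2\cos\frac{y_1-y_2}2$, so $|\Sigma-Y|\ls|Y||y|^2$. The set $S=\{|Y|\le\delta^2,\ |y_2|\le\delta\}$, with $T=\delta^{-4}$, forces $\frac4q\le3\kappa$.

For $d=1$ and $m>0$, \eqref{1d} shows that $\omega''(\xi_0)=0$ for some $\xi_0\in(0,\frac\pi2)$. Choose $N$ with $\psi_N(\xi_0)>0$. An interval of length $\delta$ around $\xi_0$, with $T=\delta^{-3}$, shows that $S_N<\infty$ forces $\frac3q\le\kappa$.

In each case the condition obtained is \eqref{adm}.
\end{proof}

The Euclidean counterparts of the first statement below are known; see \cite{MS,FW,GLNY}.

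\begin{prop}\label{prop:fail}
For an exceptional pair and $s=s(q,r)$, the constant in \eqref{KGest} is unbounded as $h\to0$. Moreover, $e^{it\Delta_h}P_1$ does not map $L_h^2(\Z_h^3)$ to $L_t^2L_h^\infty$ for any $h>0$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:test} with $m=1$ and $\chi=\la\xi\ra^{-s}\mathbf 1_{|\xi|\le1/h}$. In each case we show that $B^2\gs\log(1/h)$.

If $q=\infty$, then $s=\frac d2$, and we use $(ii)$ with $S=\{|\xi|\le1/h\}$.

If $q=2$, then $s=\frac{d-1}2$. We use $(iii)$ with $\nu=1$, $\Theta=|\xi|$ and $\Omega=\omega\ls\la\xi\ra$. This gives $B^2\gs\int_{|\xi|\le1/h}\la\xi\ra^{-d}d\xi$.

If $(d,q)=(2,4)$, then $s=\frac34$. On $S=\{1\le\xi_1\le h^{-1/2},\ \xi_2^2\le\xi_1\}$ we have
$$\omega^2-\xi_1^2=1+\xi_2^2+O(h^2|\xi|^4)=O(\xi_1),$$
so $|\omega-\xi_1|\ls1$. Now $(ii)$ gives $B^2\gs\int_S\la\xi\ra^{-3/2}d\xi\sim\log(1/h)$.

For the Schr\"odinger flow we may take $h=1$. The dispersion relation is $\lambda=6+2\Sigma$, so $\Omega=2(\Sigma-Y)$. Thus $\Omega/2$ satisfies the bounds \eqref{cubic} for every $\ep>0$. The argument following \eqref{cubic} gives $B^2\gs\log(1/\ep)$ for all small $\ep$, and hence $B=\infty$.
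\end{proof}

\end{document}
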